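\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,parskip,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\spex}{\mathrm{spex}}
\newcommand{\SPEX}{\mathrm{SPEX}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{The sharp Tur\'an threshold for a general spectral extremal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a family of graphs and let $k$ be the largest integer for which $K_{k,\infty}$ is $\F$-free. Byrne, Desai, and Tait described the spectral extremal graphs of a wide class of families with $\ex(n,\F)=O(n)$, and asked whether this bound can be relaxed. We determine how far it can be relaxed. For $k\ge3$ their theorem holds if $\ex(n,\F)\le cn^{3/2}/\sqrt{\log n}$ with $c<4/(3\sqrt{\log2})$, and it fails for every $c>4/(3\sqrt{\log 2})$. We also find the thresholds for $k=1$ and $k=2$, and we determine when their assumption that $\F$ is finite can be dropped. For the matrices $A_\alpha$ with $0<\alpha<1$, we show that no assumption on the Tur\'an number is needed.
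\end{abstract}

\section{Introduction}

Let $\F$ be a finite or infinite family of finite graphs. Among the $n$-vertex graphs with no subgraph in $\F$, let $\ex(n,\F)$ be the largest number of edges and $\spex(n,\F)$ the largest adjacency spectral radius. The graphs attaining these values form the sets $\EX(n,\F)$ and $\SPEX(n,\F)$. We define $\SPEX_\alpha(n,\F)$ in the same way from the matrix $A_\alpha=\alpha D+(1-\alpha)A$, where $D$ is the diagonal degree matrix and $A$ is the adjacency matrix.

When $\F$ contains a bipartite graph, its spectral extremal graphs often consist of a few vertices joined to a graph of bounded degree. Byrne, Desai, and Tait \cite{BDT} explained many results of this kind by a single theorem, which assumes that $\ex(n,\F)=O(n)$. Wu, Kang, and Ni \cite{WKN} later proved a stability version and allowed more general extremal graphs, again for linear Tur\'an numbers. A finite family has linear Tur\'an number only if it contains a forest. So these theorems do not reach, for instance, the spectral even cycle theorem of Cioab\u a, Desai, and Tait \cite{CDT}. The problem of weakening the assumption was raised in \cite{BDT}.

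Some assumption is needed. The expected extremal graphs have spectral radius of order $\sqrt n$, and so does a regular graph with $n^{3/2}$ edges. In a related direction, Cai, Zeng, and Zhang \cite{CZZ} determined the asymptotically largest spectral radius of a graph whose subgraphs $H$ all satisfy $e(H)\le c|V(H)|^p$. It has order $\sqrt n$ for $p<3/2$, and a factor $\sqrt{\log n}$ appears at $p=3/2$.

In this paper we locate the point at which the theorem of \cite{BDT} stops being true. The natural guess, that $\ex(n,\F)=o(n^{3/2})$ always suffices, turns out to be false. We also answer the questions in \cite{BDT} about infinite families and about the hypothesis needed for $A_\alpha$. Section \ref{sec:spex} treats the adjacency matrix, Section \ref{sec:alpha} treats $A_\alpha$, and Section \ref{sec:end} lists what remains open.

\subsection{Notation}

We write $G+H$ for the join, $G\cup H$ for the disjoint union, $j\cdot G$ for $j$ disjoint copies of $G$, and $|G|$ for the order of $G$. The path of order $j$ is $P_j$, and $d_S(v)=|N(v)\cap S|$. The spectral radii of $A(G)$ and $A_\alpha(G)$ are $\lambda(G)$ and $\lambda_\alpha(G)$. Put $w_j^\alpha(G)=\one^TA_\alpha(G)^j\one$ and $w_j=w_j^0$. Thus $w_j$ counts walks of length $j$, and $w_1^\alpha(G)=2e(G)$. Logarithms are natural, and $\|\cdot\|$ is the Euclidean or operator norm. As in \cite{BDT}, $\ex^H(n,\F)$ and $\EX^H(n,\F)$ refer to the edge extremal problem restricted to graphs containing $H$.

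Throughout, $k=k(\F)$ is the largest integer such that $K_{k,\infty}$ is $\F$-free, and we assume $1\le k<\infty$. We fix $m$ such that $K_{k+1,m}$ is not $\F$-free, and we write $N=n-k$.

\subsection{Main results}

The competitor to $K_{k,n-k}$ is a graph which gives up $s$ of the $k$ vertices of large degree, and replaces them by many vertices whose degrees are spread over about $\log n$ different scales. The scales contribute additively to $\lambda^2$. The Tur\'an number limits the contribution of each scale, and the absence of $K_{k+1,m}$ limits which scales occur. Balancing these effects leads, for $k\ge2$, to the constant
\[
c_k=\left(\frac{16}{27}\min_{2\le s\le k}\frac{s}{\log\frac{s+1}2}\right)^{1/2}=
\begin{cases}\sqrt{32/(27\log(3/2))}=1.709\ldots&\text{if }k=2,\\[2pt] 4/(3\sqrt{\log2})=1.601\ldots&\text{if }k\ge3.\end{cases}
\]
We call $\F$ \emph{thin} if $k=1$ and $\ex(n,\F)=o(n^{3/2})$, or if $k\ge2$ and
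\[
\limsup_{n\to\infty}\frac{\ex(n,\F)\sqrt{\log n}}{n^{3/2}}<c_k .
\]
In particular, $\F$ is thin whenever $\ex(n,\F)=O(n^{3/2-\eps})$ for some $\eps>0$.

\begin{theorem}\label{thm:main}
Let $\F$ be thin, let $n$ be large, and let $G\in\SPEX(n,\F)$. Then $G\supseteq K_{k,n-O(\sqrt n)}$, and $G\supseteq K_{k,n-k}$ if $\F$ is finite.
\begin{itemize}
\item[(a)] If $K_{k,n-k}\in\EX^{K_{k,n-k}}(n,\F)$ for all large $n$, then $G=K_{k,n-k}$.
\end{itemize}
For the remaining parts, suppose that for all large $n$ there is a graph $X$ with
\begin{equation}\label{eq:X}
K_k+X\in\EX^{K_k+\overline{K_{n-k}}}(n,\F)\quad\text{and}\quad e(K_k+X)\ge\ex^{K_{k,n-k}}(n,\F)-o(n).
\end{equation}
\begin{itemize}
\item[(b)] If $e(X)\le Qn+O(1)$ for some $Q<3/4$, then $G\in\EX^{K_k+\overline{K_{n-k}}}(n,\F)$.
\item[(c)] The same conclusion holds if, for some constant $d$, all but $O(1)$ vertices of $X$ have degree $d$ and $K_k+(\infty\cdot K_{1,d+1})$ is not $\F$-free.
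\item[(d)] If $\F$ is finite or $e(X)\le n+O(1)$, then $G=K_k+Y$ with $\Delta(Y)<m$ and $e(Y)\ge e(X)-O(\sqrt n)$.
\end{itemize}
\end{theorem}

This contains Theorem 1.1 of \cite{BDT}, where \eqref{eq:X} is assumed without the error term. Its case (a) is our (a), its cases (b)--(d) fall under our (b), and its cases (f) and (e) fall under our (c) and (d). Besides $\ex(n,\F)=O(n)$, its cases (d)--(f) require $\F$ to be finite.

The definition of a thin family is sharp for every $k$, including the constant.

\begin{theorem}\label{thm:sharp}
Let $g(n)=cn^{3/2}/\sqrt{\log n}$ with $c>c_k$ if $k\ge2$, and let $g(n)=cn^{3/2}$ with $c>0$ if $k=1$. There are $\delta>0$ and a family $\F$ with $k(\F)=k$ such that, for all large $n$,
\[
\ex(n,\F)\le g(n),\qquad \EX^{K_{k,n-k}}(n,\F)=\{K_{k,n-k}\},\qquad \spex(n,\F)\ge(1+\delta)\sqrt{kn}.
\]
\end{theorem}

The families we construct are infinite. The exponent $3/2$ is sharp even for a single graph: $k(K_{2,3})=1$, while F\"uredi's construction \cite{F} gives $\spex(n,K_{2,3})\ge(1-o(1))\sqrt{2n}$.

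The coefficient of $n$ in the hypothesis of Theorem \ref{thm:main} (d) is also sharp.

\begin{proposition}\label{prop:infinite}
Let $k\ge1$ and $Q>1$. There is a family $\F$ with $k(\F)=k$ and $\ex(n,\F)=O(n)$ such that, for all large $n$, $\EX^{K_{k,n-k}}(n,\F)$ contains a graph $K_k+X$ with $e(X)\le Qn$, but for infinitely many $n$ no graph in $\SPEX(n,\F)$ contains $K_{k,n-k}$.
\end{proposition}

Here are some applications with superlinear Tur\'an number. In each, $n$ is large. The hypotheses of Theorem \ref{thm:main} (b) and (c) are checked in subsection \ref{sub:apps}.
\begin{itemize}
\item \emph{Theta graphs.} Let $\Theta_{\ell,t}$ consist of $t\ge2$ internally disjoint paths of length $\ell\ge3$ with the same ends. Faudree and Simonovits \cite{FS} proved that $\ex(n,\Theta_{\ell,t})=O(n^{1+1/\ell})$. Here $k=t(\ell-1)/2$ for odd $\ell$, and $k=t(\ell/2-1)+1$ for even $\ell$. The unique spectral extremal graph is $K_k+(K_2\cup\overline{K_{n-k-2}})$ if $\ell\ne4$, and $K_{t+1}+((t-1)\cdot K_2\cup\overline{K_{n-3t+1}})$ if $\ell=4$. The case $t=2$ is the spectral even cycle theorem \cite{CDT}.
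\item \emph{Subdivisions.} Conlon and Lee \cite{CL} proved that the $1$-subdivision $F$ of any simple graph has $\ex(n,F)=O(n^{3/2-\eps})$ for some $\eps>0$. So Theorem \ref{thm:main} applies to every family containing such an $F$. If $F$ is the $1$-subdivision of $K_t$, $t\ge3$, then every graph in $\SPEX(n,F)$ has the form $K_{t-1}+Y$ and has the most edges among $F$-free graphs of this form. All but $O(1)$ vertices of $Y$ have degree $t-3$.
\end{itemize}

For $\alpha>0$ there is no threshold.

\begin{theorem}\label{thm:alpha}
Let $0<\alpha<1$, let $\F$ be any family for which $K_k+\overline{K_\infty}$ is $\F$-free, and let $K_k+X\in\EX^{K_k+\overline{K_{n-k}}}(n,\F)$. For large $n$, every graph in $\SPEX_\alpha(n,\F)$ has the form $K_k+Y$ with $\Delta(Y)<m$ and $e(Y)\ge e(X)-O(1)$. If $X$ satisfies the condition in Theorem \ref{thm:main} (b) or (c), then $e(Y)=e(X)$.
\end{theorem}

We note two consequences.
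\begin{itemize}
\item \emph{From $\SPEX$ to $\SPEX_\alpha$.} Let $H$ be $K_j+\overline{K_{n-j}}$ or $K_j+(K_2\cup\overline{K_{n-j-2}})$, and suppose $H\in\SPEX(n,\F)$ for all large $n$. Then $H$ is $\F$-saturated, and $k(\F)=j$ because $\lambda(K_{j+1,n-j-1})>\lambda(H)$. Hence $\SPEX_\alpha(n,\F)=\{H\}$. In \cite{BDT} this was proved when $\ex(n,\F)=O(n)$, or when some bipartite member of $\F$ becomes a forest on deleting a vertex.
\item \emph{Complete bipartite graphs.} Let $2\le s\le t$. Deleting $s-1$ vertices from $K_{s,t}$ leaves $K_{1,t}$ or a graph containing $C_4$. So for $K_{s-1}+Y$ to be $K_{s,t}$-free, the condition $\Delta(Y)\le t-1$ is necessary, and it is sufficient if $Y$ is $C_4$-free. Regular $C_4$-free graphs of a given degree exist for all large orders allowed by parity. Thus, when $(t-1)(n-s+1)$ is even, $\SPEX_\alpha(n,K_{s,t})$ consists of the $K_{s,t}$-free joins of $K_{s-1}$ with a $(t-1)$-regular graph. For $\alpha=1/2$ this is the structure conjectured by de Freitas, Nikiforov, and Patuzzi \cite{FNP}.
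\end{itemize}

\section{Spectral extremal results}\label{sec:spex}

Subsections \ref{sub:edge}--\ref{sub:proof} prove Theorem \ref{thm:main}, with the main new argument in subsection \ref{sub:common}. Subsection \ref{sub:counter} proves Theorem \ref{thm:sharp} and Proposition \ref{prop:infinite}. We take $n$ to be large throughout.

\subsection{Structure of edge extremal graphs}\label{sub:edge}

In this subsection we assume that $K_k+\overline{K_\infty}$ is $\F$-free, but not that $\F$ is thin. Let $\Y$ be the class of graphs $Y$ such that $K_k+Y$ is $\F$-free. It is closed under taking subgraphs, and its members have maximum degree less than $m$. Let $\xi(N)$ be the largest number of edges in a member of $\Y$ of order $N$, and let $X$ attain it. Case 1 below extends the argument of \cite[Proposition 2.1]{BDT}.

\begin{lemma}\label{lem:edge}
Suppose that $\xi(N)\le N+O(1)$, or that the condition in Theorem \ref{thm:main} (c) holds. Then $\xi(N)=qN+O(1)$ for some constant $q$, and the following hold.
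\begin{itemize}
\item[(i)] Suppose that, along a sequence of values $N\to\infty$, the graphs $Y\in\Y$ have $N-o(N)$ vertices and $qN-o(N)$ edges. Then there are graphs $Y'\in\Y$ of order exactly $N$ with $e(Y')\ge qN-o(\sqrt N)$ and $w_2(Y')\ge w_2(Y)-o(N)$.
\item[(ii)] Under the condition in Theorem \ref{thm:main} (b) or (c), there is a constant $C$ such that every $Y\in\Y$ with $N$ vertices and $\xi(N)-t$ edges satisfies $|w_j^\alpha(X)-w_j^\alpha(Y)|\le C^j(1+t)$ for all $j\ge1$ and $\alpha\in[0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a connected graph $T$ \emph{recurrent} if $j\cdot T\in\Y$ for all $j$. If $T$ is not recurrent, then only $O_T(1)$ vertices of any $Y\in\Y$ lie in a copy of $T$. Indeed, a maximal collection of disjoint copies has bounded size, every copy meets it, and degrees are bounded.

Suppose first that the condition in (c) holds. Then $q=d/2$, and each $Y\in\Y$ has $O(1)$ vertices of degree more than $d$. Since $w_2$ is the sum of the squared degrees, (i) holds with $Y'=X$. In (ii), only $O(1+t)$ vertices of $Y$ have degree other than $d$. The entry $(A_\alpha^j\one)_v$ is at most $m^j$, and it equals $d^j$ if all vertices within distance $j$ of $v$ have degree $d$. Hence $w_j^\alpha(Y)=d^jN+O((1+t)m^{2j})$, and likewise for $X$. This proves (ii).

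Now suppose that $\xi(N)\le N+C_0$ for all $N$.

\emph{Case 1: recurrent graphs have order at most some constant $r$.} Apply the first paragraph to all nonrecurrent connected graphs of order at most $r+1$. It shows that all but $O(1)$ vertices of any $Y\in\Y$ lie in recurrent components. Let $q$ be the largest value of $e(T)/|T|$ over recurrent $T$, and call a recurrent $T$ \emph{optimal} if it attains this value. Then $\xi(N)=qN+O(1)$. Moreover, if $Y\in\Y$ has $\xi(|Y|)-t$ edges, then all but $O(1+t)$ of its vertices lie in optimal components.

For (i), choose an optimal $T$ maximizing $w_2(T)/|T|$, and let $Y'$ consist of $\lfloor N/|T|\rfloor$ copies of $T$ and isolated vertices. Under the condition in (b), every recurrent graph has $e(T)/|T|<3/4$, so it is $P_1$, $P_2$, or $P_3$. We are then in Case 1, and the optimal graph is unique. So $X$ and $Y$ have the same components apart from $O(1+t)$ vertices, which gives (ii).

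\emph{Case 2: there are arbitrarily large recurrent graphs.} Taking subtrees shows that $\xi(N)\ge N-1$, so $q=1$. Only (i) remains to be proved. Let $\sigma=\limsup w_2(Y)/|Y|$ along the given sequence. Fix $N$ and put $h=\lceil N^{2/3}\rceil$. Far enough along the sequence there is a graph $Z$ with
\[
|Z|\ge N^2,\qquad e(Z)\ge(1-N^{-2})|Z|,\qquad w_2(Z)\ge(\sigma-1/N)|Z|.
\]
If $Z$ has $\tau$ tree components then $e(Z)\le|Z|-\tau+C_0$, so $\tau=O(|Z|/N^2)$. Discard the tree components of order less than $h$, and divide the rest of $Z$ into connected induced \emph{pieces} as follows. A component of order less than $h$ is one piece. A larger component is split into pieces of order between $h$ and $(m+1)h$. To do so, root a spanning tree, repeatedly cut off a minimal descendant subtree with at least $h$ vertices, and attach what is left to the last piece.

At most $|Z|/h$ pieces are trees, so at most $|Z|/h+C_0$ edges join different pieces. The values of $w_2$ on the pieces therefore sum to at least $(\sigma-O(1/h))|Z|$. List the pieces $P$ in decreasing order of $w_2(P)/|P|$. Let $Y'$ be the disjoint union of an initial segment of this list, with the last piece cut down to a connected subgraph so that $|Y'|=N$. Then $Y'\in\Y$, $e(Y')\ge N-N/h-1$, and $w_2(Y')\ge\sigma N-O(h)$. This proves (i).
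\end{proof}

\subsection{Common features of the spectral extremal graphs}\label{sub:common}

From here through subsection \ref{sub:proof}, $\F$ is thin. We prove the following stability result. For $\ex(n,\F)=O(n)$, see \cite{WKN}.

\begin{proposition}\label{prop:stab}
Every $\F$-free graph $G$ of order $n$ has $\lambda(G)\le(1+o(1))\sqrt{kn}$. If $\lambda(G)\ge(1-o(1))\sqrt{kn}$, then $G$ has $k$ vertices of degree $n-o(n)$.
\end{proposition}

If $k\ge2$, fix $0<c<c_k$ such that $\ex(n,\F)\le cn^{3/2}/\sqrt{\log n}$ for large $n$. Put
\[
\gamma_0=\gamma_1=0,\qquad \gamma_s=\frac{27}{16}c^2\log\frac{s+1}2\quad(2\le s\le k).
\]
By the definition of $c_k$, there is $\kappa>0$ such that $\gamma_s\le s-\kappa$ for $1\le s\le k$.

Let $G$ be an $\F$-free graph on a set $V$ of $n$ vertices. A \emph{weighting} is a function $\mu:V\to[0,1/n]$. We write $\omega=\mu(V)\le1$ for the total weight and $p_u=\mu(N(u))$ for the weighted degree of $u$. The next two lemmas bound $\sum p_u^2$, first over the vertices of small weighted degree and then over all vertices. Constants in $O(\cdot)$ depend only on $\F$. The $o(1)$ terms may depend on the other fixed parameters, but they are uniform in $G$ and $\mu$.

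\begin{lemma}\label{lem:light}
Fix $0\le s\le k$, $M\ge1$, and $0<\eps<1/2$, and put $\rho=(M/n)^{1/(s+1)}$. Suppose that any $s+1$ vertices of $U\subseteq V$ have at most $M$ common neighbors of positive weight. Then
\begin{equation}\label{eq:kst}
\sum_{u\in S}p_u\le s+|S|\rho\qquad\text{for all }S\subseteq U.
\end{equation}
If also $p_u\le\eps$ for all $u\in U$, then $\sum_{u\in U}p_u^2\le\gamma_s\omega^2+O(\eps)+o(1)$.
\end{lemma}

\begin{proof}
Double counting as in \cite{KST} gives $\sum_{\mu(v)>0}\binom{d_S(v)}{s+1}\le M\binom{|S|}{s+1}$. Hence
\[
\sum_v\mu(v)\max\{d_S(v)-s,0\}^{s+1}\le(|S|\rho)^{s+1}.
\]
Since $\sum_{u\in S}p_u=\sum_v\mu(v)d_S(v)$ and $\omega\le1$, H\"older's inequality gives \eqref{eq:kst}.

List the values $p_u$, $u\in U$, as $p_1\ge p_2\ge\cdots$, followed by zeros, and let $\Sigma(a)=p_1+\dots+p_a$. By \eqref{eq:kst} we have $p_a\le\min\{\eps,s/a\}+\rho$. So for any $a_0$,
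\begin{equation}\label{eq:head}
\sum_{a\le a_0}p_a^2\le2\int_0^\infty\min\{\eps,s/t\}^2\,dt+2a_0\rho^2=4s\eps+2a_0\rho^2.
\end{equation}
Also $\Sigma(n)\le2e(G)/n=o(\sqrt n)$. So for any fixed $\eta>0$,
\begin{equation}\label{eq:tail}
\sum_{a>\eta n}p_a^2\le\frac{\Sigma(n)^2}{\eta n}=o(1).
\end{equation}
If $s=0$, the lemma follows from \eqref{eq:head} with $a_0=n$. If $s=1$, it follows from \eqref{eq:head} and \eqref{eq:tail} with $\eta=\eps/M$ and $a_0=\eta n$.

Let $s\ge2$, $a_0=\lfloor n^{2/(s+1)}/\log n\rfloor$, and $a_1=\lfloor\eps n/2\rfloor$. By \eqref{eq:head} and \eqref{eq:tail}, only the indices in $(a_0,a_1]$ remain. For $a_0\le a\le a_1$, let $S$ consist of the first $\min\{a,|U|\}$ vertices of $U$. Let $S'$ consist of $2a$ vertices outside $S$ with the largest values of $d_S$. Every weight is at most $\eps/(2a)\le(\omega+\eps)/(2a)$, and the total weight is at most $\omega+\eps$. Therefore
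\[
\sum_{v\notin S}\mu(v)d_S(v)\le\frac{\omega+\eps}{2a}e(S,S'),\qquad \sum_{v\in S}\mu(v)d_S(v)\le\frac{2\eps}{2a}e(S).
\]
As $G[S\cup S']$ is $\F$-free, it has at most $c(3a)^{3/2}/\sqrt{\log a}$ edges. Thus
\[
\Sigma(a)\le h(a):=\frac{3\sqrt3}2c(\omega+2\eps)\sqrt{\frac a{\log a}}.
\]
With $r_i=h(i)-h(i-1)$, this gives $\sum_{a_0<i\le a}p_i\le h(a_0)+\sum_{a_0<i\le a}r_i$. Multiply by $p_a-p_{a+1}$ for $a_0<a<a_1$ and by $p_{a_1}$ for $a=a_1$, and add. With all sums over $a_0<i\le a_1$, we obtain
\[
\sum p_i^2\le h(a_0)p_{a_0+1}+\sum p_ir_i\le\frac{h(a_0)^2}{a_0}+\frac12\sum p_i^2+\frac12\sum r_i^2 .
\]
Here $h(a_0)^2/a_0=o(1)$. Consequently
\[
\sum p_i^2\le\int_{a_0}^nh'(t)^2\,dt+o(1)\le\frac{27}{16}c^2(\omega+2\eps)^2\int_{a_0}^n\frac{dt}{t\log t}+o(1)=\gamma_s(\omega+2\eps)^2+o(1).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:square}
We have $\sum_{u\in V}p_u^2\le k\omega^2+o(1)$. Moreover, fix $\omega_*>0$ and $\delta>0$, with $\delta$ small in terms of $\F$. If $n$ is large, $\omega\ge\omega_*$, and $\sum p_u^2\ge(k-\delta)\omega^2$, then $k$ vertices have $p_u\ge(1-O(\delta))\omega$.
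\end{lemma}

\begin{proof}
Fix $0<\eps<1/2$ and let $L=\{u:p_u>\eps\}$. Inequality \eqref{eq:kst} with $s=k$, $M=m$, and $U=V$ gives $|L|\le2k/\eps$. For $0\le j\le k$, let $B_j=\{v:d_L(v)=j\}$ and $\omega_j=\mu(B_j)$. At most $m\binom{|L|}{k+1}$ vertices lie in none of the $B_j$. Their contribution to the vector $(p_u)$ has Euclidean norm $o(1)$.

Any $k-j+1$ vertices outside $L$ have at most $m\binom{|L|}j$ common neighbors in $B_j$, since $G$ has no $K_{k+1,m}$. So Lemma \ref{lem:light} applies to the restriction of $\mu$ to $B_j$, with $U=V\setminus L$ and $s=k-j$. By the triangle inequality and then Cauchy--Schwarz,
\[
\sum_{u\notin L}p_u^2\le\Big(\sum_j\omega_j\sqrt{\gamma_{k-j}}+O(\sqrt\eps)+o(1)\Big)^2\le\omega\sum_j\omega_j\gamma_{k-j}+O(\sqrt\eps)+o(1).
\]
On $L$ we use $p_u^2=\omega p_u-p_u(\omega-p_u)$ and $\sum_{u\in L}p_u=\sum_jj\omega_j+o(1)$. Since $j+\gamma_{k-j}\le k-\kappa$ for $j<k$, we get
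\begin{equation}\label{eq:defect}
\sum_{u\in V}p_u^2\le k\omega^2-\kappa\omega\sum_{j<k}\omega_j-\sum_{u\in L}p_u(\omega-p_u)+O(\sqrt\eps)+o(1).
\end{equation}
Both subtracted terms are nonnegative and $\eps$ is arbitrary, so the first claim follows.

For the second claim, choose $\eps$ so that the error terms in \eqref{eq:defect} total at most $\delta\omega_*^2$ for large $n$. Then $\sum_{j<k}\omega_j=O(\delta\omega)$, and hence $\sum_{u\in L}p_u=(k+O(\delta))\omega$. Also $\sum_{u\in L}p_u(\omega-p_u)\le2\delta\omega^2$. With $L'=\{u\in L:p_u\ge\omega/2\}$, the last inequality gives
\[
\sum_{u\in L\setminus L'}p_u+\sum_{u\in L'}(\omega-p_u)\le4\delta\omega .
\]
Therefore $|L'|=k+O(\delta)$. So $|L'|=k$, and the vertices of $L'$ are as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
Let $\Lambda(t)$ be the largest spectral radius of an $\F$-free graph with at most $t$ vertices. Let $x$ be a nonnegative unit eigenvector for $\lambda(G)$, and fix $K\ge2$. Write $x=y+z$, where $y$ keeps the entries that are at most $K/\sqrt n$ and $z$ keeps the others. Then $z$ has at most $n/K^2$ nonzero entries, and $y^TAy\le2e(G)K^2/n=o(\sqrt n)$. So
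\begin{equation}\label{eq:split}
\lambda(G)\le\Lambda(n/K^2)+2\|z\|\|Ay\|+o(\sqrt n).
\end{equation}
Lemma \ref{lem:square}, applied to the weighting $\mu=y/(K\sqrt n)$, gives
\begin{equation}\label{eq:chain}
\|Ay\|\le\sqrt k\,\|y\|_1+o(\sqrt n)\le\sqrt{kn}\,\|y\|+o(\sqrt n).
\end{equation}
Since $2\|y\|\|z\|\le1$, it follows that $\lambda(G)\le\Lambda(n/K^2)+(1+o(1))\sqrt{kn}$. Taking $K=2$ gives $\Lambda(n)\le\Lambda(n/4)+O(\sqrt n)$, so $\Lambda(n)=O(\sqrt n)$. Taking $K$ arbitrarily large now proves the first claim.

Suppose that $\lambda(G)\ge(1-o(1))\sqrt{kn}$ and that $K$ is large. By \eqref{eq:split},
\[
2\|z\|\|Ay\|\ge(1-O(1/K))\sqrt{kn}.
\]
With \eqref{eq:chain} this gives $\|y\|_1\ge\sqrt n/3$, so $\omega\ge1/(3K)$. It also gives $\|Ay\|\ge(1-O(1/K))\sqrt{kn}\,\|y\|$, because $2\|z\|\le1/\|y\|$. Hence the three quantities $\|Ay\|/\sqrt k$, $\|y\|_1$, and $\sqrt n\,\|y\|$ agree up to a factor $1+O(1/K)$. By Lemma \ref{lem:square} with $\delta=O(1/K)$, there are $k$ vertices $u$ with
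\[
(1-O(1/K))\sqrt n\,\|y\|\le(Ay)_u\le\sqrt{d(u)}\,\|y\|.
\]
These vertices have degree at least $(1-O(1/K))n$, and $K$ is arbitrary.
\end{proof}

\subsection{Eigenweight and eigenvalue estimates}

We first expand the spectral radius of a join in terms of walks. The method is classical; see \cite{Z} for its use in spectral extremal problems.

\begin{lemma}\label{lem:join}
Let $|W|=k$, and let $Y,Y'$ have order $N$ and maximum degree at most $m$. Then
\begin{equation}\label{eq:join1}
\lambda(W+Y)=\sqrt{kN}+\frac{e(W)}k+\frac{e(Y)}N+O(n^{-1/2}),
\end{equation}
and, with $\lambda=\lambda(K_k+Y)$,
\begin{equation}\label{eq:join2}
\lambda(K_k+Y')-\lambda=\frac{1+o(1)}{2n}\sum_{j\ge1}\frac{w_j(Y')-w_j(Y)}{\lambda^{j-1}}.
\end{equation}
\end{lemma}

\begin{proof}
By Weyl's inequality, all these spectral radii are $\sqrt{kN}+O(1)$. Put
\[
\phi_H(t)=\one^T(tI-A(H))^{-1}\one=\sum_{j\ge0}w_j(H)t^{-j-1}.
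\]
Let $t=\lambda(W+Y)$, and let $a$ and $b$ be the sums of the Perron vector over $W$ and $Y$. The eigenvalue equations give $a=b\phi_W(t)$ and $b=a\phi_Y(t)$. So $\phi_W(t)\phi_Y(t)=1$, that is,
\[
t^2=kN\Big(1+\frac{2e(W)}{kt}+O(n^{-1})\Big)\Big(1+\frac{2e(Y)}{Nt}+O(n^{-1})\Big).
\]
This implies \eqref{eq:join1}. Since $\phi_{K_k}(t)=k/(t-k+1)$, the function $f(t)=t-k+1-k\phi_{Y'}(t)$ vanishes at $\lambda(K_k+Y')$, and $f(\lambda)=k(\phi_Y(\lambda)-\phi_{Y'}(\lambda))$. Between these two points $f'=2+o(1)$. The mean value theorem gives \eqref{eq:join2}.
\end{proof}

Now let $G\in\SPEX(n,\F)$. Since $\lambda(G)\ge\lambda(K_{k,N})=\sqrt{kN}$, Proposition \ref{prop:stab} gives a set $L$ of $k$ vertices of degree $n-o(n)$. Following \cite{BDT}, let $R$ be their common neighborhood and let $E=V(G)\setminus(L\cup R)$. Then $|E|=o(n)$, and every vertex outside $L$ has fewer than $m$ neighbors in $R$. Put
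\[
W=G[L],\qquad Y=G[R],\qquad G^*=W+(Y\cup\overline{K_{|E|}}),
\]
where $G^*$ has the same vertex set as $G$. The graph $G^*$ need not be $\F$-free. We compare it with $G$ using both Perron vectors, as in \cite{R}.

\begin{lemma}\label{lem:gain}
We have $\lambda(G^*)\ge\lambda(G)+\Omega(|E|/\sqrt n)$.
\end{lemma}

\begin{proof}
We may assume $E\ne\emptyset$. Let $J$ be the graph of missing edges between $L$ and $E$. Let $Z$ be the graph formed by the edges of $G-L$ that meet $E$. Then $A(G^*)-A(G)=A(J)-A(Z)$ and $\lambda(J)\le\sqrt{k|E|}$. Since $Z$ is $\F$-free and $|Z|\le m|E|$, Proposition \ref{prop:stab} gives $\lambda(Z)=O(\sqrt{|E|})$.

Let $A_0$ be the adjacency matrix of the complete bipartite graph between $L$ and $R\cup E$. Let $x$, $x^*$, and $x^0$ be nonnegative unit leading eigenvectors of $A(G)$, $A(G^*)$, and $A_0$. The first two matrices differ from $A_0$ by $o(\sqrt n)$ in norm, and the two largest eigenvalues of $A_0$ are $\sqrt{kN}$ and $0$. Hence $\|x-x^0\|=o(1)$ and $\|x^*-x^0\|=o(1)$. In particular, $x_u$ and $x_u^*$ are $(2k)^{-1/2}+o(1)$ for $u\in L$, and the restriction $x_Z$ of $x$ to $V(Z)$ has norm $o(1)$.

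For $v\notin L$, the eigenvalue equations of $G^*$ give
\[
\frac{\sum_{u\in L}x_u^*}{\lambda(G^*)}\le x_v^*\le\frac{\sum_{u\in L}x_u^*}{\lambda(G^*)-m},
\]
where the upper bound comes from the largest entry outside $L$. So $x^*_v=\Theta(n^{-1/2})$. Every vertex of $E$ meets an edge of $J$, so $x^TA(J)x^*=\Omega(|E|/\sqrt n)$. On the other hand,
\[
x^TA(Z)x^*\le\lambda(Z)\|x_Z\|\|x^*_Z\|=o(|E|/\sqrt n).
\]
The lemma follows from $(\lambda(G^*)-\lambda(G))\,x^Tx^*=x^T(A(J)-A(Z))x^*$ and $0<x^Tx^*\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

We have $\lambda(G^*)\le\sqrt{kN}+O(1)\le\lambda(G)+O(1)$, so Lemma \ref{lem:gain} gives $|E|=O(\sqrt n)$. The same lemma shows that $E=\emptyset$ whenever $G^*$ is $\F$-free.

If $\F$ is finite then $G^*$ is $\F$-free. Indeed, in a copy of $F\in\F$ in $G^*$, the vertices in $E$ could be replaced by unused vertices of $R$, giving a copy in $G$. This proves the first assertion of the theorem. In case (a), the $\F$-free graph $W+Y$ must equal $K_{k,|R|}$. So $G^*=K_{k,N}$ is $\F$-free, and $G=G^*$.

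Now consider cases (b)--(d). Either $\F$ is finite, so that $|R|=N$, or Lemma \ref{lem:edge} applies. In both situations, \eqref{eq:X} applied at order $k+|R|$ gives
\[
e(Y)\le\xi(|R|)+o(n)\le\xi(N)+o(n).
\]
Since $\lambda(G^*)\ge\lambda(G)\ge\lambda(K_k+X)$, equation \eqref{eq:join1} forces $W=K_k$ and $e(Y)=\xi(N)+o(n)$. In particular $Y\in\Y$.

We next show that $E=\emptyset$ when $\F$ is infinite. Take $Y'$ from Lemma \ref{lem:edge} (i), and apply \eqref{eq:join2} to $Y\cup\overline{K_{|E|}}$ and $Y'$. As $e(Y)\le qN+O(1)$, the terms with $j=1,2$ are at least $-o(\sqrt n)$. The other terms total $O(1)$, because $w_j\le m^jN$. Thus
\[
\lambda(G)\ge\lambda(K_k+Y')\ge\lambda(G^*)-o(n^{-1/2}),
\]
and Lemma \ref{lem:gain} gives $E=\emptyset$.

So $G=K_k+Y$ in all cases. Let $t=e(X)-e(Y)\ge0$. Since $\lambda(G)\ge\lambda(K_k+X)$, equation \eqref{eq:join2} gives
\[
2t\le\sum_{j\ge2}\frac{|w_j(X)-w_j(Y)|}{\lambda(G)^{j-1}}.
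\]
The right side is $O(\sqrt n)$, which proves (d). In cases (b) and (c) it is $O((1+t)/\sqrt n)$ by Lemma \ref{lem:edge} (ii), so the integer $t$ is $0$. \qed

\subsection{Counterexamples}\label{sub:counter}

For a class $\mathcal G$ of graphs, let $\F(\mathcal G)$ be the family of finite graphs contained in no member of $\mathcal G$. A finite graph is $\F(\mathcal G)$-free exactly when it is a subgraph of a member of $\mathcal G$. The first two constructions use many degree scales, the mechanism behind the logarithmic factor in \cite{CZZ}. Here they must also avoid a fixed complete bipartite graph.

\begin{proof}[Proof of Theorem \ref{thm:sharp} for $k\ge2$]
Let $s=\min\{k,3\}$ and $f(n)=n^{3/2}/\sqrt{\log n}$. Choose $c_k<c'<c''<c$ and put $\beta=3\sqrt3c'/4$. Then $\beta^2\log\frac{s+1}2>s$, so we can fix $\theta\in(\frac2{s+1},1)$ with $\beta^2\log(1/\theta)>s$.

For large $\nu$, let $U$ be the set of integers in $[\nu^\theta,\nu/\log\nu]$, and let $B$ be a set of $\nu-|U|-(k-s)$ further vertices. Join each $i\in U$ to each vertex of $B$ independently with probability $p_i=\beta/\sqrt{i\log i}$. Note that $p_i\le p:=\nu^{-\theta/2}$. With probability $1-o(1)$ the following all hold.
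\begin{itemize}
\item[1.] There is no $K_{s+1,m_0}$, where $m_0$ is a large constant. The expected number of copies is at most $\nu^{s+1+m_0}p^{(s+1)m_0}$, which is $o(1)$ because $\theta(s+1)>2$.
\item[2.] Every set of $n\le\nu^{\theta/4}$ vertices spans at most $Cn$ edges, where $C=\lceil8/\theta\rceil$. The failure probability is at most $\sum_n\nu^n\binom{n^2}{Cn}p^{Cn}\le\sum_n(\nu(np)^C)^n\le\sum_{n\ge1}\nu^{-n}$.
\item[3.] Every set of $n>\nu^{\theta/4}$ vertices spans at most $c''f(n)$ edges. If the set has $a$ vertices in $U$, its expected number of edges is at most
\[
(n-a)\sum_{i=2}^{a+1}\frac\beta{\sqrt{i\log i}}\le(n-a)\frac{2\beta\sqrt a+o(\sqrt n)}{\sqrt{\log n}}\le(c'+o(1))f(n).
\]
Here we split the sum at $n/\log^2n$ and used $(n-a)\sqrt a\le2n^{3/2}/(3\sqrt3)$. By Chernoff's bound each set fails with probability $e^{-\Omega(f(n))}$, and there are at most $\nu^n=e^{O(n\log n)}$ sets of size $n$.
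\item[4.] Every $i\in U$ has degree $(1+o(1))p_i\nu$. This follows from Chernoff's bound, as $p_i\nu=\Omega(\sqrt\nu)$.
\end{itemize}
Fix such a graph, and form $G_\nu$ by adding $k-s$ vertices joined to all of $B$. Then $G_\nu$ is bipartite, has order $\nu$, and contains no $K_{k+1,m_0+k}$. By property 4,
\[
\lambda(G_\nu)^2\ge\frac{\|A\one_B\|^2}{|B|}=\Big(k-s+\sum_{i\in U}p_i^2+o(1)\Big)\nu=\big(k-s+\beta^2\log(1/\theta)+o(1)\big)\nu .
\]
This exceeds $(1+\delta)^2k\nu$ for some $\delta>0$.

Let $\mathcal G$ consist of $K_{k,\infty}$ and all the $G_\nu$, and let $\F=\F(\mathcal G)$. Then $k(\F)=k$. All $\F$-free graphs are bipartite, so $\EX^{K_{k,n-k}}(n,\F)=\{K_{k,n-k}\}$. Finally, properties 2 and 3 give $\ex(n,\F)\le\max\{Cn,c''f(n)\}+kn\le cf(n)$ for large $n$.
\end{proof}

For $k=1$ we use two bounds on the number $I$ of incidences between $a$ points and $b$ lines in $\mathbb F_q^2$, where $q$ is prime. Vinh \cite{V} proved that $I\le ab/q+\sqrt{qab}$. A special case of the theorem of Stevens and de Zeeuw \cite{SZ} is that $I=O(M^{22/15})$ whenever $a,b\le M\le q^{5/4}$.

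\begin{proof}[Proof of Theorem \ref{thm:sharp} for $k=1$]
Let $\eps=\min\{1/2,c^2/16\}$, fix an integer $r>9/\eps$, and let $q$ be a large prime. Choose disjoint sets $T_1,\dots,T_r\subseteq\mathbb F_q\setminus\{0\}$ with $|T_i|=\lfloor\eps q/2^i\rfloor$. For each $i$, choose a set $\mathcal J_i$ of $\lfloor q/2^i\rfloor$ disjoint intervals in $\mathbb F_q$, each with $2^i$ elements. Let $G_q$ be the bipartite graph with parts $U=\bigcup_iT_i\times\mathcal J_i$ and $B=\mathbb F_q^2$, in which $(t,J)$ is adjacent to $(x,y)$ if $tx+t^2y\in J$. Then $|G_q|\le2q^2$ and
\[
\lambda(G_q)^2\ge\frac1{q^2}\sum_{u\in U}d(u)^2=(r\eps+o(1))q^2\ge9q^2.
\]
The forms $tx+t^2y$ are pairwise linearly independent, so two vertices of $U$ have at most $4^r$ common neighbors. If two points of $B$ differ by $(x,y)\ne(0,0)$, a common neighbor $(t,J)$ requires the nonconstant polynomial $tx+t^2y$ to take one of fewer than $2^{r+1}$ values. So they have at most $2^{r+2}$ common neighbors.

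Consider a set $S$ of $n$ vertices. The neighborhood of $(t,J)$ is a union of $|J|$ lines, and no line is used twice. So $e(S)$ counts incidences between at most $n$ points and $b=\sum_{(t,J)\in S}|J|\le2^rn$ lines. If $n\le q^{6/5}$, then $e(S)=O(n^{22/15})$ by \cite{SZ}. Suppose $n>q^{6/5}$. At most $\frac43\eps q^2/4^i$ vertices of $U$ have $|J|\ge2^i$, so the $j$th largest value of $|J|$ is at most $q\sqrt{4\eps/(3j)}$. Hence $b\le3q\sqrt{\eps n}$, and \cite{V} gives $e(S)\le3\sqrt\eps\,n^{3/2}+O(n^{17/12})$. In both cases $e(S)\le cn^{3/2}$ for large $n$, uniformly in $q$.

Let $\mathcal G$ consist of $K_{1,\infty}$ and the graphs $G_q\cup\overline{K_\infty}$, and let $\F=\F(\mathcal G)$. Then $k(\F)=1$, all $\F$-free graphs are bipartite, and $\ex(n,\F)\le cn^{3/2}$ for large $n$. By Bertrand's postulate there is a prime $q$ with $2q^2\le n\le8q^2$. So $\spex(n,\F)^2\ge9n/8$.
\end{proof}

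\begin{proof}[Proof of Proposition \ref{prop:infinite}]
Choose $\ell$ with $Q_0:=\frac{3\ell+3}{3\ell+2}\le Q$. Obtain graphs $Z_1,Z_2,\dots$ from cubic graphs by inserting $\ell$ vertices in every edge, in such a way that the girth of $Z_{i+1}$ exceeds $|Z_i|+1$. Then $e(Z_i)=Q_0|Z_i|$. Every $X\subseteq Z_i$ has $e(X)\le Q_0|X|$. To see this we may assume that $X$ has minimum degree at least $2$, and then $X$ is obtained by subdividing a subcubic graph in the same way.

Let $\mathcal G$ consist of the graphs $(K_k+Z_i)\cup K_1$, and let $\F=\F(\mathcal G)$. In each of these graphs only the vertices of $K_k$ have degree more than $k+3$. So $k(\F)=k$ and $\ex(n,\F)=O(n)$. For large $n$, the $\F$-free graphs of order $n$ containing $K_{k,n-k}$ are exactly the graphs $W+X$ with $|W|=k$, $|X|=n-k$, and $X\subseteq Z_j$ for some $j$. This gives the claim about $\EX^{K_{k,n-k}}(n,\F)$.

If $n=|Z_i|+k+1$, then necessarily $j>i$, so $X$ is a forest. By \eqref{eq:join1},
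\[
\lambda\big((K_k+Z_i)\cup K_1\big)-\lambda(W+X)\ge Q_0-1-o(1)>0.\qedhere
\]
\end{proof}

\subsection{Forbidden theta graphs and subdivisions}\label{sub:apps}

We have $F\subseteq W+Y$ exactly when some $S\subseteq V(F)$ satisfies $F[S]\subseteq W$ and $F-S\subseteq Y$. Since $Y$ is large, we ignore isolated vertices of $F-S$.

Let $F=\Theta_{\ell,t}$. Number the vertices of each path $0,\dots,\ell$, with common ends $u=0$ and $v=\ell$. Deleting a smallest color class, except for one vertex of degree $2$, leaves $P_3$. Deleting the positions $0,2,\dots,\ell-3,\ell$ (for odd $\ell$) or $0,3,5,\dots,\ell-1$ (for even $\ell$) on all paths leaves $t\cdot K_2$. These deleted sets are independent and have at most $k$ vertices. So if $W+Y$ is $F$-free and $|W|=k$, then the edges of $Y$ form a matching of size less than $t$. Also, each edge of $F$ is avoided by some matching of size $k+1$, so deleting $k$ vertices always leaves at least two edges. Hence \eqref{eq:X} holds, Theorem \ref{thm:main} (b) applies, and $1\le e(X)\le t-1$. It remains to find $e(X)$.
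\begin{itemize}
\item If $\ell$ is odd, delete the second set above together with position $\ell-1$ on $t-2$ of the paths. These $k$ vertices leave $2\cdot K_2$, so $e(X)=1$.
\item If $\ell\ge6$ is even, delete positions $0,3,6,8,\dots,\ell$ on one path and the even positions on the others. These $k$ vertices leave $2\cdot K_2$, so $e(X)=1$.
\item If $\ell=4$, let $|S|\le t+1$ and $\Delta(F-S)\le1$. Then $S$ meets the interior of every path. If $S$ contains $u$ or $v$, then every path keeps an edge. Otherwise at least $t-1$ paths keep two edges. So $e(F-S)\ge t$, and $e(X)=t-1$.
\end{itemize}

Now let $F$ be the $1$-subdivision of $K_t$, so that $k=t-1$. Take $t-2$ branch vertices together with the vertex between the other two. This set is independent, and deleting it leaves $2\cdot K_{1,t-2}$. So if $W+Y$ is $F$-free and $|W|=k$, then only $O(1)$ vertices of $Y$ have degree more than $t-3$. Conversely, a set of at most $t-1$ vertices which misses exactly $j\ge1$ branch vertices contains at most $j-1$ subdividing vertices. After deleting it, some branch vertex still has degree at least $t-2$. So $K_{t-1}+Y$ is $F$-free whenever $\Delta(Y)\le t-3$. Thus \eqref{eq:X} holds, and Theorem \ref{thm:main} (c) applies with $d=t-3$.

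\section{Alpha spectral extremal results}\label{sec:alpha}

\begin{proof}[Proof of Theorem \ref{thm:alpha}]
Let $G$ be an $\F$-free graph of order $n$ with $\lambda:=\lambda_\alpha(G)\ge\alpha(n-1)$. Since $G$ has no $K_{k+1,m}$, we have $e(G)=o(n^2)$ by \cite{KST}. Hence $\lambda(G)\le\sqrt{2e(G)}=o(n)$. Put $\delta=1/(2k+2)$ and $L=\{u:d(u)\ge(1-\delta)n\}$. Any $k+1$ vertices of $L$ would have at least $n/2$ common neighbors, so $|L|\le k$.

Let $B$ be the principal submatrix of $A_\alpha(G)$ on $V(G)\setminus L$. Then $\|B\|\le\alpha(1-\delta)n+o(n)$, so $\lambda I-B$ has an inverse of norm $O(1/n)$. A nonnegative eigenvector for $\lambda$ therefore has a nonzero restriction $a$ to $L$, and we scale it so that $\|a\|=1$. Put $\sigma=(\sum_{u\in L}a_u)^2\le|L|$, and $g_v=\sum_{u\in L\cap N(v)}a_u$ for $v\notin L$. The rest of the eigenvector is $(1-\alpha)(\lambda I-B)^{-1}g$, so
\[
\lambda=\alpha\sum_{u\in L}d(u)a_u^2+(1-\alpha)a^TA(G[L])a+(1-\alpha)^2g^T(\lambda I-B)^{-1}g .
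\]
We have $a^TA(G[L])a\le\sigma-1$ and $\|g\|^2\le\sigma n$. Also $\|Bg\|^2\le k\sum_vd(v)^2=o(n^3)$, so
\[
g^T(\lambda I-B)^{-1}g=\frac{\|g\|^2+g^T(\lambda I-B)^{-1}Bg}\lambda=\frac{\|g\|^2}\lambda+o(1)\le\frac\sigma\alpha+o(1).
\]
Together these give
\begin{equation}\label{eq:alpha}
\lambda\le\alpha n-1+\frac{1-\alpha}\alpha\sigma-\alpha\sum_{u\in L}(n-1-d(u))a_u^2+o(1).
\end{equation}
For $K_k+\overline{K_{n-k}}$ we have $\sigma=k$, and every step is an equality up to $o(1)$. So its $A_\alpha$ spectral radius is $\alpha n-1+\frac{1-\alpha}\alpha k+o(1)$.

Now let $G\in\SPEX_\alpha(n,\F)$. Then \eqref{eq:alpha} forces $\sigma=k-o(1)$. Hence $|L|=k$ and $a_u=k^{-1/2}+o(1)$ for all $u\in L$. Using \eqref{eq:alpha} again, each integer $n-1-d(u)$ is $o(1)$, so it is $0$. Thus $G=K_k+Y$ with $Y\in\Y$.

As in Lemma \ref{lem:join}, the eigenvalue equations of $K_k+Y$ give
\[
\lambda-\alpha(n-1)-(1-\alpha)(k-1)=(1-\alpha)^2k\sum_{j\ge0}\frac{w_j^\alpha(Y)}{(\lambda-\alpha k)^{j+1}},
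\]
and $\lambda_\alpha(K_k+X)$ satisfies the same equation with $X$ in place of $Y$. The left side increases with $\lambda$ and the right side decreases. Since $\lambda_\alpha(K_k+X)\le\lambda$, the number $t=e(X)-e(Y)\ge0$ satisfies
\[
2t\le\sum_{j\ge2}\frac{|w_j^\alpha(X)-w_j^\alpha(Y)|}{(\lambda-\alpha k)^{j-1}}.
\]
The right side is $O(1)$. Under the condition in Theorem \ref{thm:main} (b) or (c), it is $O((1+t)/n)$ by Lemma \ref{lem:edge} (ii), and so $t=0$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

For finite families, Theorem \ref{thm:main} reduces the thin case to the linear case. Let $\F$ be finite and thin, and let $\F'=\F\cup\{(k+1)\cdot K_{1,k+m}\}$. Then $\ex(n,\F')=O(n)$. An $\F$-free graph with a spanning $K_{k,n-k}$ has only $k$ vertices of degree at least $k+m$, so it is also $\F'$-free. Hence $\SPEX(n,\F)=\SPEX(n,\F')$ for large $n$, and results for finite families with linear Tur\'an number, such as those in \cite{WKN}, can be applied to $\F'$.

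We leave the following questions open.
\begin{itemize}
\item If $\F$ is finite and $k\ge2$, does $\ex(n,\F)=o(n^{3/2})$ suffice in Theorem \ref{thm:main}? A counterexample would be a finite family whose Tur\'an number is not $\Theta(n^\beta)$ for any $\beta$.
\item Theorems \ref{thm:main} and \ref{thm:sharp} do not decide the case where $\limsup\ex(n,\F)\sqrt{\log n}/n^{3/2}$ equals $c_k$. Does Theorem \ref{thm:main} fail there?
\item Is the error term $O(\sqrt n)$ in Theorem \ref{thm:main} (d) attained by some finite family?
\end{itemize}

\end{document}
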